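# The Multiplexing Gain of the Decentralized Network MISO Channel with Local CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Network MISO channel in which $M$ transmitters with $N$ antennas each share the messages of $K$ users, while each transmitter knows only its own outgoing channels. This is the basic information structure of cell-free networks. With shared channel knowledge, the channel has $\min(MN,K)$ Degrees-of-Freedom (DoF). We prove that with local knowledge no linear scheme exceeds $11N+3/2$ DoF, for any $M$ and $K$, even with arbitrarily long symbol extensions and non-causal local knowledge. The value $\min(K,N+1)$ is achievable, and it is exactly optimal when each precoder depends only on the current local channel. For arbitrary causal codes, we prove that $K$ DoF are achievable if and only if $N\ge K-1$, and that for fixed $N$ the DoF are at most $(1+o(1))K/\ln K$. The last bound is asymptotically tight if the transmitters also share outdated channel knowledge.

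## I. Introduction

### A. Cooperative Transmission

Transmitters (TXs) that share both the users' data and their Channel State Information (CSI) act as one large array. Their multiplexing gain then grows linearly with the size of the network [1]. Data can be delivered to the TXs in advance, but CSI must be exchanged within the coherence time. It is therefore important to know how much of the gain survives when only the data are shared.

### B. Distributed CSIT Setting

The setting in which each TX has its own CSI at the transmitter (CSIT) was analyzed in [2]. For two users, it loses no DoF with respect to centralized CSIT [3]. For $K$ users, the centralized DoF are reached in certain regimes [4]. Bazco-Nogueras, de Kerret, Gesbert and Gresset [5] showed that even the rate of centralized Zero-Forcing (ZF) is reached asymptotically. Their conditions are that the best-informed TX has at least $K-1$ antennas and that all estimates improve polynomially with the signal-to-noise ratio (SNR).

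The $K$-user results rely on a TX that knows the whole channel matrix. As noted in [5], TXs in practice usually acquire only part of it, and converses specific to distributed CSIT are largely missing. One such converse, for two multi-antenna users, appears in [6].

We consider *local CSIT*, in which each TX knows the links leaving its own antennas. This is what channel reciprocity provides. Precoders for this setting have been developed for multicell networks [7], for cell-free massive MIMO [8], and through team decision theory [9]. To our knowledge, no converse below the centralized DoF was known for it.

### C. Linear Degrees-of-Freedom

The failure of simple precoders does not settle the question. Linear coding across many slots yields $K/2$ DoF in the interference channel [10], and about $K/\ln K$ DoF in the broadcast channel with completely outdated CSIT [11]. A meaningful limit on precoding must cover such constructions, so we use the linear DoF framework of [12], [13].

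Algebraic geometry has been used to bound spatial interference alignment [14]. Here the block length is unbounded and every TX carries every message, so a different argument is needed.

### D. Main Contributions

- We determine the linear DoF with local CSIT within a universal constant factor. They are of order $\min(K,N)$, however many TXs cooperate.
- We determine them exactly, as $\min(K,N+1)$, when the precoders use only the current local CSI. The same value holds for one-shot precoders that depend on the SNR, such as those of [7]–[9].
- For arbitrary causal codes, we find exactly when $K$ DoF are achievable, and we show that linear growth in $K$ is impossible for fixed $N$.

We do not prove that nonlinear codes have bounded DoF under local CSIT. That question remains open.

*Notations:* $[n]=\{1,\dots,n\}$. For a subspace $\Psi$ of row vectors of length $n$ and $B\subseteq[n]$, $\Psi|_B$ is its projection on the coordinates in $B$, and $\Psi[B]$ is the subspace of its vectors supported in $B$. The product $a\cdot b=\sum_t a(t)b(t)$ is bilinear. Differential entropy is written $\mathsf h$.

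## II. Problem Formulation

### A. Transmission and System Model

There are $M\ge2$ TXs with $N$ antennas each and $K$ single-antenna receivers (RXs). In slot $t$, RX $k$ observes

$$y_k(t)=\sum_{j=1}^M h_{kj}(t)\,x_j(t)+n_k(t),$$

where $h_{kj}(t)\in\mathbb C^{1\times N}$ and $x_j(t)\in\mathbb C^N$. All channel coefficients and noise samples are i.i.d. $\mathcal N_{\mathbb C}(0,1)$. The total average power is at most $P$. Every TX knows all the independent messages $W=(W_1,\dots,W_K)$, and every RX knows all the channels.

### B. Network MISO Setting with Local CSIT

Let $H_j(t)$ be the $K\times N$ matrix with rows $h_{kj}(t)$, and let $H(t)=(H_1(t),\dots,H_M(t))$.

- Under *local CSIT*, $x_j(t)$ is a function of $W$ and $H_j^t=(H_j(1),\dots,H_j(t))$.
- Under *local CSIT with delayed sharing*, it may also depend on $H^{t-1}$.

The benchmark is the centralized setting, in which every TX knows $H^t$. It has $\min(MN,K)$ DoF.

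### C. Figures of Merit

We write $\mathrm{DoF}_{\rm loc}\le\mathrm{DoF}_{\rm del}$ for $\limsup_{P\to\infty}C_{\rm sum}(P)/\log P$ in the two settings, where $C_{\rm sum}$ is the sum capacity.

**Definition 1 (Linear scheme).** A linear scheme of length $n$ sends a symbol vector $s=(s_1,\dots,s_K)\in\mathbb C^D$, where the block $s_k$ is intended for RX $k$, through $x_j(t)=V_j(t)s$. Each $V_j(t)\in\mathbb C^{N\times D}$ is a Borel function of $H_j^n$. The scheme is *instantaneous* if $V_j(t)$ depends only on $H_j(t)$.

Non-causal local CSI is thus allowed. The contribution of TX $j$ at RX $k$, and the noiseless received block, are the vectors in $\mathbb C^n$ given by

$$\xi_{kj}=\big(h_{kj}(t)x_j(t)\big)_{t\in[n]},\qquad r_k=\sum_j\xi_{kj}.$$

The scheme is *decodable* at a channel realization if $r_k=0$ implies $s_k=0$, for every $k$. We define $\mathrm{DoF}_{\rm lin}$ as the supremum of $D/n$ over schemes that are decodable with positive probability. Requiring only positive probability strengthens the converses.

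## III. Zero-Forcing with Local CSIT

The following elementary scheme gives the lower bound. For $N=1$, the value $2$ is already known [3].

**Proposition 1.** An instantaneous linear scheme of length one, decodable almost surely, achieves $\min(K,N+1)$ DoF.

*Proof.* If $K\le N$, TX 1 applies ZF alone. Otherwise, serve RXs $1,\dots,N+1$. Let $A_{j\ell}$ be the square matrix with rows $h_{kj}$, $k\in[N+1]\setminus\{\ell\}$. Send

$$x_1=\sum_\ell A_{1\ell}^{-1}\mathbf 1\,s_\ell,\qquad x_2=-\sum_\ell A_{2\ell}^{-1}\mathbf 1\,s_\ell .$$

At each unintended served RX, $s_\ell$ arrives with gains $+1$ and $-1$, which cancel. Its gain at RX $\ell$ is almost surely nonzero.

To meet the power constraint, a TX stays silent when one of its inverses has norm above a threshold. The fraction of lost slots tends to zero as the threshold grows. ∎

## IV. Main Results

**Theorem 1.** Every linear scheme that is decodable with positive probability satisfies $D\le(11N+\tfrac32)n$. Hence, for all $M\ge 2$, $K$ and $N$,

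$$\min(K,N+1)\le \mathrm{DoF}_{\rm lin}\le\min\big(K,\,11N+\tfrac32\big).$$

The proof is given in Section V. The lower bound is exact for the precoders used in practice.

**Theorem 2.**

1. Every instantaneous linear scheme, of any length, that is decodable with positive probability satisfies $D\le(N+1)n$.
2. Let TX $j$ send $\sum_\ell v_{j\ell}s_\ell$ with unit-power Gaussian symbols, where $v_{j\ell}\in\mathbb C^N$ is any function of $P$ and of the current $H_j$ that meets the power constraint. With $\gamma_{k\ell}=\sum_jh_{kj}v_{j\ell}$,

$$\sum_k\mathbb E\log\Big(1+\frac{|\gamma_{kk}|^2}{1+\sum_{\ell\ne k}|\gamma_{k\ell}|^2}\Big)\le(N+1)\log P+O(1).$$

The proof is given in Section VI. The rate in part 2 is the figure of merit of [5].

**Remark 1.** Theorem 1 and Theorem 2.1 remain true if all TXs also receive side information given which the channels still have a density. Examples are global CSI quantized with any fixed number of bits, or observed in noise of fixed variance. To see this, fix a value of the side information at which decodability has positive conditional probability. The resulting precoders are local, and they are decodable with positive probability under the Gaussian law.

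**Theorem 3.** For arbitrary codes and every integer $m$ with $N<m\le K$,

$$\mathrm{DoF}_{\rm loc}\le\mathrm{DoF}_{\rm del}\le \frac{K}{1+\big(1-\frac Nm\big)\sum_{q=m+1}^{K}\frac1{q-N}} .$$

The proof is given in Section VII.

**Corollary 1.** In both settings, $K$ DoF are achievable if and only if $N\ge K-1$.

*Proof.* Combine Proposition 1 with Theorem 3 for $m=N+1$. ∎

**Corollary 2.** For fixed $N$, $K\to\infty$ and $MN\ge K$, we have $\mathrm{DoF}_{\rm del}=(1+o(1))K/\ln K$.

*Proof.* Take $m=\lceil N\ln K\rceil$ in Theorem 3. The scheme of [11] achieves $K/\sum_{i=1}^K i^{-1}$ DoF using only the messages and the past channels, which every TX knows. ∎

The scheme of [11] is linear. By Theorem 1, outdated shared CSI therefore outperforms fresh local CSI by an unbounded factor under linear precoding.

### A. Converse: Some Insights

We start from a generic symbol vector and silence the RXs one at a time. At the end $s=0$, so all $D$ dimensions have been lost.

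Silencing one RX costs up to $n$ equations. Most of them hold through a coincidence between the channels of different TXs. Since CSIT is local, we may redraw those channels independently, and this returns the corresponding dimensions.

Apart from slots that fall silent, each dimension that is not returned yields a receive filter under which the contribution of *each* TX is fixed separately. A TX can meet about $N$ such conditions per slot by choosing its signal. Every further condition constrains its channel, and all active TXs draw these constraints from one budget. The budget is comparable to the number of lost dimensions, which bounds that number.

## V. Proof of Theorem 1

### A. Passing to a Generic Realization

Let $\Bbbk\subset\mathbb C$ be a countable algebraically closed field. For a field $F\supseteq\Bbbk$ and a finite tuple $a$ of complex numbers, $\delta(a|F)$ is the transcendence degree of $F(a)$ over $F$. We write $\delta(a)=\delta(a|\Bbbk)$ and $\delta(a|b)=\delta(a|\Bbbk(b))$, and $\delta(F)$ for the transcendence degree of $F$ over $\Bbbk$. Like entropy, $\delta$ obeys the chain rule and does not increase under conditioning.

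The *$F$-locus* of $a$ is the smallest algebraic set defined over $F$ that contains $a$. It has dimension $\delta(a|F)$, and $a$ is called a *generic point* of it. We use the following standard facts [15], [16].

- **(F1)** An irreducible variety over a countable algebraically closed $F$ has generic points in $\mathbb C$. Any one of them is mapped to any other by an automorphism of $\mathbb C$ fixing $F$.
- **(F2)** Every component of the intersection of an irreducible variety with $\ell$ hyperplanes has codimension at most $\ell$ in it.
- **(F3)** Every homomorphism from a subring of $\mathbb C$ into $\mathbb C$ extends to a place $\pi:\mathcal O\to\mathbb C$, where $\mathcal O$ is a valuation ring of $\mathbb C$. The *residue field* of a subfield $F$ is $\bar F=\pi(F\cap\mathcal O)$. Algebraic extensions give algebraic residue extensions, and $\bar F$ is algebraically closed if $F$ is. If $\pi$ fixes $\Bbbk$, then $\delta(\bar F)\le\delta(F)$.
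- **(F4)** Let $\mathrm{Der}_F$ be the space of derivations of $\mathbb C$ that vanish on $F$. It is closed under commutators. The set $\{\partial a:\partial\in\mathrm{Der}_F\}$ is the tangent space at $a$ to its $F$-locus, and it has dimension $\delta(a|F)$.

**Lemma 1.** Let $\theta_1,\dots,\theta_q$ be independent complex random vectors, and let $\mathcal E$ be an event of positive probability determined by them. There exist $\Bbbk$ and irreducible varieties $\mathcal T_i$ over $\Bbbk$ such that, with positive probability, $\mathcal E$ occurs and $(\theta_1,\dots,\theta_q)$ is a generic point of $\prod_i\mathcal T_i$.

*Proof.* See Appendix A. ∎

Apply Lemma 1 to the independent vectors $\theta_j=(H_j^n,V_j^n)$ and to the event of decodability. Almost surely, the channel coefficients are algebraically independent over $\Bbbk$. By (F1), *every* generic point $\theta$ of $\mathcal T=\prod_j\mathcal T_j$ is then decodable and has algebraically independent channel coefficients.

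The rest of the proof is deterministic. Both $x_j(t)$ and $\xi_{kj}$ are polynomials in $(s,\theta_j)$.

### B. States and Certificates

**Definition 2 (State).** A state is a triple $(F,s,\theta)$ such that:

- $F\supseteq\Bbbk$ is an algebraically closed subfield of $\mathbb C$ with $\delta(F)<\infty$, and $s\in F^D$;
- $\theta$ is a generic point of $\mathcal T$;
- $(0,\theta)$ lies on the $\Bbbk$-locus of $(s,\theta)$.

TX $j$ is *active* in slot $t$ if $x_j(t)\ne0$. A slot is *live* if some TX is active in it.

A certificate records the receive filters found so far, in a form that survives when signals vanish.

**Definition 3 (Certificate).** Let $G\subseteq[M]$ be nonempty. A certificate for $G$ in a state consists of vectors $\hat x_j(t)\in\mathbb C^N$ for $j\in G$, $t\in[n]$, and subspaces $\Psi_1,\dots,\Psi_K\subseteq F^n$, such that:

- **(C1)** For every $t$, some $\hat x_j(t)$ is nonzero. If a TX of $G$ is active in slot $t$, then $\hat x_j(t)=x_j(t)$ for all $j\in G$.
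- **(C2)** $\sum_t\psi(t)\,h_{ij}(t)\hat x_j(t)\in F$ for all $i\in[K]$, $\psi\in\Psi_i$ and $j\in G$.

Its *size* is $\sum_i\dim\Psi_i$.

Define $I_j=KNn-\delta(H_j^n|F)$, the number of constraints that $F$ places on the channels of TX $j$. The $MKNn$ channel coefficients are algebraically independent, so $MKNn\le\delta(F)+\sum_j\delta(H_j^n|F)$. This gives the budget

$$\sum_{j=1}^M I_j\le\delta(F).\tag{1}$$

**Lemma 2.** If $G$ has a certificate of size $\sigma$, then $\sum_{j\in G}I_j\ge \sigma-Nn$.

*Proof.* See Appendix B. ∎

### C. Three Operations on States

We say that an operation *preserves certificates* if it turns each certificate into one with the same values of $\dim\Psi_i$. The first operation silences an RX and removes the slots with few active TXs.

**Lemma 3 (Specialization).** Let $(F,s,\theta)$ be a state with live set $L$, and let $k\in[K]$. There is a state $(\bar F,\bar s,\theta)$, with live set $\bar L$, in which $r_k=0$ and every live slot has at least six active TXs. It satisfies $\delta(\bar F)\le\delta(F)$ and

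$$\delta(s|\theta)-\delta(\bar s|\theta)\le|L|+5N\big(|L|-|\bar L|\big).$$

Zero coordinates of $s$ remain zero, inactive TXs remain inactive, and certificates are preserved.

*Proof.* See Appendix C. ∎

For a state and an RX $k$, define

$$E(F)=\sum_{j}\{\partial\xi_{kj}:\partial\in\mathrm{Der}_F\}\subseteq\mathbb C^n,\qquad e(F)=\dim E(F).$$

Let $\Phi(F)$ be the annihilator of $E(F)$. Note that $E(F)$ is supported on the live slots. The second operation enlarges $F$ until it contains the filters $\Phi$.

**Lemma 4 (Linearization).** There is an algebraically closed $F'\supseteq F$ with

$$\delta(F')-\delta(F)\le e(F)-e(F')$$

such that $\Phi(F')$ has a basis with entries in $F'$. Every $\phi\in\Phi(F')\cap(F')^n$ satisfies $\phi\cdot\xi_{kj}\in F'$ for all $j$.

*Proof.* See Appendix D. ∎

Enlarging $F$ preserves certificates, by extension of scalars. The third operation redraws the TXs independently. It is here that the locality of the CSIT is essential.

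**Lemma 5 (Resampling).** Let $(F,s,\theta)$ be a state with $r_k=0$. There is a state $(F,s,\theta')$ with the same active TXs in every slot and

$$\delta(s|\theta')\ge\delta(s|\theta)+e(F).$$

Certificates are preserved.

*Proof.* See Appendix E. ∎

### D. Silencing the Receivers

Start with a vector $s$ whose coordinates are algebraically independent over $\Bbbk(\theta)$, and let $F$ be the algebraic closure of $\Bbbk(s)$. Then $\delta(s|\theta)=\delta(F)=D$. Every nonempty $G$ has a certificate of size zero: take $\hat x_j(t)=x_j(t)$ in the slots where $G$ has an active TX, and arbitrary nonzero vectors elsewhere.

For $k=1,\dots,K$, apply Lemmas 3, 4 and 5 in this order. Let $L_k$ be the live set after step $k$, with $L_0$ the initial one. Let $F_k$ and $\Phi_k\subseteq F_k^n$ be the field and the space of filters given by Lemma 4. Put

$$c_k=|L_k|-e(F_k)=\dim\Phi_k|_{L_k},\qquad c=\sum_kc_k .$$

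*Lost dimensions.* In step $k$ we impose $r_k=0$, so $s_k=0$ by decodability, and this persists. At the end, $s=0$. By Lemmas 3 and 5, step $k$ lowers $\delta(s|\theta)$ by at most

$$|L_{k-1}|+5N\big(|L_{k-1}|-|L_k|\big)-e(F_k)=(5N+1)\big(|L_{k-1}|-|L_k|\big)+c_k .$$

Summing over $k$ gives

$$D\le(5N+1)n+c.\tag{2}$$

*Budget.* Before linearization we have $e\le|L_k|$. By Lemmas 3 and 4, step $k$ therefore raises $\delta(F)$ by at most $c_k$, and

$$\delta(F_K)\le D+c.\tag{3}$$

*Certificates.* Let $L_k^G\subseteq L_k$ be the set of slots in which some TX of $G$ is active after step $k$. Just after applying Lemma 4, define $\Psi_k$, which was zero until then, by setting to zero the coordinates of $\Phi_k$ outside $L_k^G$.

For $j\in G$, the vector $\xi_{kj}$ vanishes outside $L_k^G$, and $\hat x_j=x_j$ on $L_k^G$. Hence (C2) follows from Lemma 4. All later operations preserve certificates. In the final state, $G$ thus has a certificate of size

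$$\sigma_G=\sum_k\dim\Phi_k|_{L_k^G}.$$

### E. Merging the Previous Steps

For each $k$, choose $Q_k\subseteq L_k$ with $|Q_k|=c_k=\dim\Phi_k|_{Q_k}$. Then $\sigma_G\ge\sum_k|Q_k\cap L_k^G|$.

Assign one of seven colors to each TX, independently and uniformly. Each slot of $Q_k$ has at least six active TXs after step $k$. The expected number of distinct colors among them is at least $7(1-(6/7)^6)>4$. Some coloring therefore satisfies $\sum_G\sigma_G\ge4c$, where $G$ runs over the nonempty color classes.

These classes are disjoint. Lemma 2, (1) and (3) give

$$4c-7Nn\le\sum_jI_j\le\delta(F_K)\le D+c ,$$

so $c\le(D+7Nn)/3$. Substituting into (2) yields $D\le(11N+\tfrac32)n$. ∎

## VI. Proof of Theorem 2

### A. Instantaneous Schemes

We use Rado's theorem [17]. For nonempty subsets $\mathcal M_1,\dots,\mathcal M_n$ of a finite-dimensional vector space, the largest rank of a selection of one vector from each set equals

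$$\min_{T\subseteq[n]}\Big[\dim\operatorname{span}\bigcup_{t\in T}\mathcal M_t+n-|T|\Big].$$

Apply Lemma 1 to the $Mn$ independent vectors $\theta_j(t)=(H_j(t),V_j(t))$. Fix a generic decodable realization whose channel coefficients are algebraically independent. Let $u_k(t)=\sum_jh_{kj}(t)V_j(t)$ be the row observed by RX $k$ in slot $t$, and let $\mathcal L_k(t)$ be the linear span of its $\Bbbk$-locus. For fixed $k$, the $n$ rows form a generic point of the product of their loci. They therefore attain the maximal rank modulo any subspace defined over $\Bbbk$.

Let $\mathcal S_k$ be the span of the coordinate functionals of $s_k$. Decodability says that the rows of RX $k$ span a space containing $\mathcal S_k$. Apply Rado's theorem modulo $\mathcal S_k$, and let $T_k$ be a minimizer. Then

$$\operatorname{rank}\{u_k(t)\}_{t\in[n]}=\dim\mathcal C_k+n-|T_k|,\qquad \mathcal C_k=\mathcal S_k+\sum_{t\in T_k}\mathcal L_k(t).$$

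The rows indexed by $T_k$ lie in $\mathcal C_k$ and have rank at least $\dim\mathcal C_k$, so they span $\mathcal C_k$. Consequently,

$$D=\dim\sum_k\mathcal C_k\le\#\big\{(k,t):t\in T_k,\ u_k(t)\notin\mathcal C_1+\dots+\mathcal C_{k-1}\big\}.\tag{4}$$

Fix a slot $t$ and a set $S$ of $N+1$ RXs. We claim that every row $u_k(t)$ lies in $\mathcal U=\sum_{i\in S}\mathcal L_i(t)$. Since $\mathcal U$ is defined over $\Bbbk$, it suffices to show that every $s\in\Bbbk^D$ annihilated by $\mathcal U$ gives $x_j(t)=0$ for all $j$.

Let $H_{S,j}$ consist of the rows of $H_j(t)$ indexed by $S$. For such an $s$, we have $\sum_jH_{S,j}x_j(t)=0$. The $j$-th term has entries in $\Bbbk(\theta_j(t))$, and also in the field generated by the other TXs. These two fields are independent over $\Bbbk$, so the term is a vector $b_j\in\Bbbk^{N+1}$.

Now $\det[H_{S,j},b_j]=0$, and the entries of $H_{S,j}$ are algebraically independent. This forces $b_j=0$. As $H_{S,j}$ has full column rank, $x_j(t)=0$, which proves the claim.

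Each slot is therefore counted at most $N+1$ times in (4), and $D\le(N+1)n$. ∎

### B. One-Shot Precoders

The next lemma states that locally chosen signals cannot be small at more than $N$ RXs. From here on, $C$ denotes finite constants that depend only on $M$, $N$, $K$ and the stated exponents.

**Lemma 6.** Let $S$ be a set of $q>N$ RXs, and let $0<a<q-N$. For Borel functions $\Delta_j=\Delta_j(H_j)\in\mathbb C^N$, define

$$R=\sum_jH_{S,j}\Delta_j,\qquad g=\max\Big\{1,\ \max_j\frac{1+\|R-H_{S,j}\Delta_j\|^2}{1+\|R\|^2}\Big\}.$$

Then $\mathbb E\,g^a\le C$. Moreover, with $\Delta=(\Delta_1,\dots,\Delta_M)$,

$$1+\|\Delta\|^2\le\kappa\,g\,(1+\|R\|^2),$$

where $\kappa\ge1$ depends only on $H$ and $\mathbb E\log\kappa\le C$.

*Proof.* See Appendix F. ∎

Assume $K\ge N+1$, since otherwise part 2 is trivial. Apply Lemma 6 to each beam $v_\ell=(v_{j\ell})_j$ and each set $S$ of size $N+1$. Let $\Lambda$ be $N+1$ times the largest of the resulting values $\kappa g$. Then $\mathbb E\log\Lambda\le C$.

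For a given realization, let $\ell^*$ be the beam of largest norm, and put $A=1+\|v_{\ell^*}\|^2$. By Lemma 6, all but at most $N$ RXs satisfy $1+|\gamma_{k\ell^*}|^2\ge A/\Lambda$. Each such RX other than $\ell^*$ has a signal-to-interference-plus-noise ratio of at most $\Lambda\|H\|^2$.

The remaining RXs number at most $N+1$, and each has rate at most $\log(1+A\|H\|^2)$. Since $\mathbb E\log A\le\log(1+P)$, part 2 follows. ∎

## VII. Proof of Theorem 3

We adapt the entropy-ratio method used for delayed CSIT [11], [18]. The ratio comes from comparing two confusable inputs, an idea related to aligned image sets [19].

### A. A Single-Slot Inequality

**Lemma 7.** Let $W$ take finitely many values and be independent of the channel and the noise. Let $x_j=f_j(W,H_j)$. For a set $S$ of $q>N$ RXs, $k\notin S$ and $0<b<q-N$,

$$b\,I(W;y_k|y_S,H)\le I(W;y_S|H)+C .$$

*Proof.* Draw $W'$ from the conditional law of $W$ given $(y_S,H)$, independently of everything else. Put $\Delta_j=f_j(W,H_j)-f_j(W',H_j)$, and define $R$ and $g$ as in Lemma 6. The vector $R$ is a difference of two standard Gaussian vectors, so $\mathbb E\|R\|^2\le4q$.

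Fix $a$ with $b<a<q-N$. Under the product law $P_W\otimes P_W\otimes P_H$, Lemma 6 gives $\mathbb E g^a\le C$. The divergence of the true law of $(W,W',H)$ from this product is $I(W;W'|H)\le I(W;y_S|H)$. The Donsker–Varadhan inequality then gives $a\,\mathbb E\log g\le I(W;y_S|H)+C$. By the second part of Lemma 6,

$$a\,\mathbb E\log(1+\|\Delta\|^2)\le I(W;y_S|H)+C.\tag{5}$$

Given $(y_S,H)$, the variables $y_k$ and $W'$ are independent. With $u=\sum_jh_{kj}\Delta_j+n_k$, it follows that

$$\mathsf h(y_k|y_S,H)=\mathsf h(y_k|y_S,H,W')\le\mathsf h(u).$$

Comparison with the density proportional to $(1+|u|^2)^{-a/b}$ gives

$$\mathsf h(u)\le\tfrac ab\,\mathbb E\log(1+|u|^2)+C\le\tfrac ab\,\mathbb E\log(1+\|\Delta\|^2)+C .$$

Since $I(W;y_k|y_S,H)=\mathsf h(y_k|y_S,H)-\log\pi e$, the lemma follows from (5). ∎

### B. Chaining the Receivers

Take a code of length $n$ for the setting with delayed sharing, and define

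$$\Gamma_i(q)=\tfrac1nI\big(W;y_{[q]}^n\,\big|\,W_1,\dots,W_i,H^n\big)\le q\log P+O(1).$$

Let $\mathcal P_t=(W_1,\dots,W_i,y_{[q]}^{t-1},H^{t-1})$. Given $\mathcal P_t$, the messages are independent of $H(t)$, and $x_j(t)$ is a function of $(W,H_j(t))$. Future channels are independent of the past, and conditioning reduces entropy. Hence

$$n\Gamma_i(q)=\sum_tI\big(W;y_{[q]}(t)\,\big|\,H(t),\mathcal P_t\big),$$

$$n\big[\Gamma_i(q+1)-\Gamma_i(q)\big]\le\sum_tI\big(W;y_{q+1}(t)\,\big|\,y_{[q]}(t),H(t),\mathcal P_t\big).$$

Apply Lemma 7 to each term, and let $b\uparrow q-N$. For $q>N$ we obtain, uniformly over codes,

$$\frac{\Gamma_i(q+1)}{q+1-N}\le\frac{\Gamma_i(q)}{q-N}+o(\log P).\tag{6}$$

By Fano's inequality, up to terms that vanish as $n\to\infty$, the rates satisfy

$$\sum_{k\le m}R_k\le\Gamma_0(m)-\Gamma_m(m),\qquad R_q\le\Gamma_{q-1}(q)-\Gamma_q(q)\quad(q>m).$$

Divide these by $m-N$ and $q-N$, respectively, and add. By (6), the sum telescopes:

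$$\frac{\sum_{k\le m}R_k}{m-N}+\sum_{q=m+1}^K\frac{R_q}{q-N}\le\frac{m}{m-N}\log P+o(\log P).$$

Averaging over all orderings of the RXs proves the theorem. ∎

## VIII. Conclusions

Under linear precoding with local CSIT, sharing all the data among any number of TXs multiplies the DoF of a single TX by at most a universal constant. With instantaneous precoders, it adds at most one DoF. The centralized performance obtained in [5] therefore depends on some TX knowing more than its own links, except when $N\ge K-1$. For fixed $N$, no causal code restores linear growth in $K$, even when outdated CSI is shared.

Two questions remain. The first is whether $N+1$ is also the exact value for linear schemes with memory. The second is where $\mathrm{DoF}_{\rm loc}$ lies between $\min(K,N+1)$ and the bound of Theorem 3.

## Appendix A: Proof of Lemma 1

Every probability law on $\mathbb C^d$ is a countable sum of *pieces*, each carried by an irreducible variety and vanishing on its proper subvarieties. To see this, remove pieces in order of increasing dimension. Once the remaining measure vanishes on all varieties of dimension below $p$, distinct irreducible varieties of dimension $p$ meet in null sets. Only countably many of them can then have positive mass.

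Some product of pieces gives positive mass to $\mathcal E$. Let $\mathcal T_i$ be their varieties, and let $\Bbbk$ be a countable algebraically closed field of definition. By Fubini's theorem, a polynomial that does not vanish identically on $\prod_i\mathcal T_i$ is nonzero almost everywhere for this product measure. There are countably many polynomials over $\Bbbk$, so almost every point is generic. ∎

## Appendix B: Proof of Lemma 2

For $B\subseteq[n]$, let $\sigma(B)=\sum_i\dim\Psi_i[B]$. Choose $A$ to maximize $\sigma(A)-N|A|$. For $B\subseteq A$, define

$$\beta(B)=\sum_i\dim\big(\Psi_i[A]\big)\big|_B-N|B|=\sigma(A)-\sigma(A\setminus B)-N|B| .$$

The first expression shows that $\beta$ is submodular. The second, with the choice of $A$, shows that $\beta\ge0$. Hence $\beta(B\cup B')\le\beta(B)+\beta(B')$.

Let $A_j=\{t\in A:\hat x_j(t)\ne0\}$ and $p_{ij}=\dim(\Psi_i[A])|_{A_j}$. By (C2), the numbers $h_{ij}(t)\hat x_j(t)$, $t\in A_j$, have transcendence degree at most $|A_j|-p_{ij}$ over $F$. For $t\in A_j$, the row $h_{ij}(t)$ is determined by this number, by $\hat x_j(t)$, and by $N-1$ of its own entries. Therefore

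$$\delta\big(h_{ij}^n\,\big|\,F(\hat x_j(t):t\in A_j)\big)\le Nn-p_{ij}.$$

Sum over $i$, and add $N|A_j|$ for the vectors $\hat x_j(t)$. This gives $I_j\ge\beta(A_j)$. By (C1), the sets $A_j$ cover $A$, so

$$\sum_{j\in G}I_j\ge\beta(A)=\sigma(A)-N|A|\ge\sigma([n])-Nn .\qquad∎$$

## Appendix C: Proof of Lemma 3

*The new symbol vector.* Let $\mathcal V$ be the locus of $s$ over the algebraic closure of $\Bbbk(\theta)$. By Definition 2, the $\Bbbk(\theta)$-locus of $s$ contains the origin. Its components are conjugate over $\Bbbk(\theta)$, so $0\in\mathcal V$.

Intersect $\mathcal V$ with the hyperplanes $r_k(t)=0$, $t\in L$, and keep a component through the origin. The equations for $t\notin L$ already hold on $\mathcal V$.

Suppose that, at a generic point of the current variety, some slot has between one and five active TXs. Impose the at most $5N$ linear equations that silence them, and again keep a component through the origin. Repeat this as long as possible. Each repetition removes a live slot.

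Let $\bar s$ be a generic point of the final variety over the algebraic closure of $\Bbbk(\theta)$. The bound on the lost dimension follows from (F2). Every polynomial in $(s,\theta)$ over $\Bbbk$ that vanished before still vanishes.

*The new field.* By (F3), the homomorphism $\Bbbk(\theta)[s]\to\mathbb C$ that fixes $\Bbbk(\theta)$ and sends $s$ to $\bar s$ extends to a place $\pi$. Let $\nu$ be its valuation, and let $\bar F$ be the residue field of $F$. Then $(\bar F,\bar s,\theta)$ is a state, and $\delta(\bar F)\le\delta(F)$.

*Certificates.* By Zorn's lemma, choose $F^+\supseteq F$ maximal among the subfields of $\mathbb C$ with residue field $\bar F$. It is algebraically closed by (F3), so its value group is divisible.

We claim that $F^+$ attains every value of $\nu$. Suppose that $\nu(\lambda)$ is not attained. Then the nonzero monomials of any polynomial in $\lambda$ over $F^+$ have distinct values. It follows that $F^+(\lambda)$ also has residue field $\bar F$, which contradicts maximality.

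For each $t$, choose $\lambda_t\in F^+$ whose value is the smallest value among the entries of the vectors $\hat x_j(t)$, $j\in G$. Take $\lambda_t=1$ when that value is zero. The new vectors are $\pi(\hat x_j(t)/\lambda_t)$, and for each $t$ one of them is nonzero.

If a TX of $G$ is active in slot $t$ in the new state, it was also active in the old one. In that case $\hat x_j(t)=x_j(t)$ and $\lambda_t=1$, so the new vectors are the new transmit signals. This proves (C1).

Now consider the $F^+$-span of the vectors $(\lambda_t\psi(t))_t$, $\psi\in\Psi_i$. Normalizing by a maximal minor of least value gives a basis with entries in $\mathcal O$ that contains an identity submatrix. The residues of this basis span a subspace of $\bar F^n$ of the same dimension, which we take as the new $\Psi_i$.

For each basis vector $\psi'$, the sum

$$\sum_t\psi'(t)\,h_{ij}(t)\,\hat x_j(t)/\lambda_t$$

lies in $F^+$ by (C2), and in $\mathcal O$ by construction. Its residue lies in $\bar F$, and $\pi$ fixes the channel coefficients. This proves (C2) in the new state. ∎

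## Appendix D: Proof of Lemma 4

The computation is a variant of the classical proof that tangent hyperplanes touch a variety along linear spaces [20].

Choose a basis of $\Phi(F)$ that is the identity on some set $Q$ of coordinates. If all its entries lie in $F$, stop. Otherwise, pick a basis vector $\phi$ with $p=\delta(\phi|F)\ge1$, and let $F'$ be the algebraic closure of $F(\phi)$.

Take $\partial\in\mathrm{Der}_F$, $\partial'\in\mathrm{Der}_{F'}$ and $\xi=\xi_{kj}$. By the definition of $\Phi(F)$,

$$\phi\cdot\partial\xi=0,\qquad\phi\cdot\partial'\xi=0,\qquad\phi\cdot(\partial\partial'-\partial'\partial)\xi=0 .$$

Apply $\partial'$ to the first identity. Since $\partial'\phi=0$, we get $\phi\cdot\partial'\partial\xi=0$, and the third identity then gives $\phi\cdot\partial\partial'\xi=0$. Applying $\partial$ to the second identity now yields $\partial\phi\cdot\partial'\xi=0$. Thus $\partial\phi\in\Phi(F')$.

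By (F4), the vectors $\partial\phi$ form a space of dimension $p$. They vanish on $Q$, so this space meets $\Phi(F)$ only at zero. Also $\Phi(F)\subseteq\Phi(F')$. Hence $e(F')\le e(F)-p$, while $\delta(F')=\delta(F)+p$.

Repeat with $F'$ in place of $F$. The procedure ends because $e$ decreases strictly.

For the final field $F'$ and $\phi\in\Phi(F')\cap(F')^n$, every $\partial\in\mathrm{Der}_{F'}$ satisfies $\partial(\phi\cdot\xi_{kj})=0$. By (F4), $\phi\cdot\xi_{kj}\in F'$. ∎

## Appendix E: Proof of Lemma 5

Let $\mathcal F_j$ be the $F$-locus of $\theta_j$, and let $\theta'$ be a generic point of $\prod_j\mathcal F_j$ over $F$.

*The new state.* Every polynomial over $F$ that vanishes at $\theta'$ also vanishes at $\theta$. Since $\theta'\in\mathcal T$, it follows that $\theta'$ is generic in $\mathcal T$. Likewise, the $\Bbbk$-locus of $(s,\theta')$ contains $(s,\theta)$. It therefore contains $(0,\theta)$, and hence all of $\{0\}\times\mathcal T$. So $(F,s,\theta')$ is a state.

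By (F1), for each $j$ some automorphism $\tau_j$ of $\mathbb C$ fixes $F$ and maps $\theta_j$ to $\theta_j'$. It maps the old $x_j(t)$ to the new one, so activity is unchanged. Replacing $\hat x_j(t)$ by $\tau_j(\hat x_j(t))$ preserves certificates, because (C2) involves one TX at a time.

*The dimension gain.* Choose a finite tuple $z$ in $F$ that contains $s$, a transcendence basis of $F$, and the coefficients of equations for the $\mathcal F_j$. Let $\mathcal B$, $\mathcal Z_j$ and $\mathcal Z$ be the $\Bbbk$-loci of $z$, $(z,\theta_j)$ and $(z,\theta)$.

In characteristic zero, $\mathcal B$ is smooth at $z$, and each map $\mathcal Z_j\to\mathcal B$ is smooth at the generic point $(z,\theta_j)$. The fiber product of the $\mathcal Z_j$ over $\mathcal B$ is thus smooth at $p=(z,\theta)$.

Let $\mathcal Z'$ be its unique component through $p$. It contains $\mathcal Z$ and $\{z\}\times\prod_j\mathcal F_j$. Its dimension is $\delta(z)+\sum_j\delta(\theta_j|F)$, so $(z,\theta')$ is a generic point of it.

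Let $\rho$ be the projection onto the coordinates $(s,\theta)$, and regard $r_k$ as a polynomial map in these coordinates. The tangent space $T_p\mathcal Z'$ contains two subspaces:

- The first is $T_p\mathcal Z$. Its image under $d\rho$ has dimension $\delta(s,\theta)$. This image lies in $\ker dr_k$, because $r_k$ vanishes on $\mathcal Z$.
- The second is $\{0\}\times\prod_jT_{\theta_j}\mathcal F_j$. By (F4), $dr_k\circ d\rho$ maps it onto $E(F)$.

Hence $d\rho$ has rank at least $\delta(s,\theta)+e(F)$ on $T_p\mathcal Z'$. The rank at a smooth point is at most the generic rank, which equals $\delta(s,\theta')$. Subtracting $\delta(\theta')=\delta(\theta)$ completes the proof. ∎

## Appendix F: Proof of Lemma 6

The vector $b_j=R-H_{S,j}\Delta_j$ is independent of $H_j$. When $b_j\neq0$, write its distance to the column space of $H_{S,j}$ as $\eta_j\|b_j\|$. When $b_j=0$, put $\eta_j=1$.

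By unitary invariance, given $b_j\ne0$, the variable $\eta_j^2$ has the law $\mathrm{Beta}(q-N,N)$. Hence $\mathbb E\,\eta_j^{-2a}\le C$ for $a<q-N$. Since $\|R\|\ge\eta_j\|b_j\|$, we have $g\le\max_j\eta_j^{-2}$, which proves the first claim.

For the second claim,

$$\|H_{S,j}\Delta_j\|^2\le2\|R\|^2+2\|b_j\|^2\le4g(1+\|R\|^2).$$

We may therefore take $\kappa=1+4\sum_j\sigma_{\min}(H_{S,j})^{-2}$, where $\sigma_{\min}$ is the smallest singular value. For Gaussian matrices, $\log\kappa$ is integrable. ∎

## References

[1] G. Caire and S. Shamai, "On the achievable throughput of a multiantenna Gaussian broadcast channel," *IEEE Trans. Inf. Theory*, 2003.

[2] P. de Kerret and D. Gesbert, "Degrees of freedom of the network MIMO channel with distributed CSI," *IEEE Trans. Inf. Theory*, 2012.

[3] A. Bazco-Nogueras, P. de Kerret, D. Gesbert, and N. Gresset, "Distributed CSIT does not reduce the generalized DoF of the 2-user MISO broadcast channel," *IEEE Wireless Commun. Lett.*, 2019.

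[4] A. Bazco-Nogueras, P. de Kerret, D. Gesbert, and N. Gresset, "On the degrees-of-freedom of the K-user distributed broadcast channel," arXiv:1601.07399.

[5] A. Bazco-Nogueras, P. de Kerret, D. Gesbert, and N. Gresset, "Asymptotically achieving centralized rate on the decentralized network MISO channel," arXiv:2004.11918.

[6] A. Bazco-Nogueras, A. Davoodi, P. de Kerret, D. Gesbert, N. Gresset, and S. Jafar, "DoF region of the decentralized MIMO broadcast channel: How many informed antennas do we need?" arXiv:2001.04358.

[7] E. Björnson, R. Zakhour, D. Gesbert, and B. Ottersten, "Cooperative multicell precoding: Rate region characterization and distributed strategies with instantaneous and statistical CSI," *IEEE Trans. Signal Process.*, 2010.

[8] H. Q. Ngo, A. Ashikhmin, H. Yang, E. G. Larsson, and T. L. Marzetta, "Cell-free massive MIMO versus small cells," *IEEE Trans. Wireless Commun.*, 2017.

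[9] L. Miretti, E. Björnson, and D. Gesbert, "Team MMSE precoding with applications to cell-free massive MIMO," arXiv:2104.15027.

[10] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the K-user interference channel," *IEEE Trans. Inf. Theory*, 2008.

[11] M. A. Maddah-Ali and D. Tse, "Completely stale transmitter channel state information is still very useful," *IEEE Trans. Inf. Theory*, 2012.

[12] S. Lashgari, A. S. Avestimehr, and C. Suh, "Linear degrees of freedom of the X-channel with delayed CSIT," arXiv:1309.0799.

[13] S. Lashgari, R. Tandon, and S. Avestimehr, "MISO broadcast channel with hybrid CSIT: Beyond two users," arXiv:1504.04615.

[14] G. Bresler, D. Cartwright, and D. Tse, "Feasibility of interference alignment for the MIMO interference channel," *IEEE Trans. Inf. Theory*, 2014.

[15] S. Lang, *Algebra*, 3rd ed. Springer, 2002.

[16] R. Hartshorne, *Algebraic Geometry*. Springer, 1977.

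[17] R. Rado, "A theorem on independence relations," *Quart. J. Math.*, 1942.

[18] S. Yang, M. Kobayashi, D. Gesbert, and X. Yi, "Degrees of freedom of time correlated MISO broadcast channel with delayed CSIT," *IEEE Trans. Inf. Theory*, 2013.

[19] A. G. Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT," *IEEE Trans. Inf. Theory*, 2016.

[20] F. L. Zak, *Tangents and Secants of Algebraic Varieties*. American Mathematical Society, 1993.
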